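\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Egs}{E_{\mathrm{GS}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\hE}{\widehat E}
\newcommand{\hB}{\widehat B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}
\title[Instanton collapse and smooth radiation]{Nonexistence of instanton collapse with smooth radiation for the energy-critical Yang--Mills equation}
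\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the hyperbolic Yang--Mills equation on $\R^{1+4}$, with a compact gauge group and without symmetry. We show that if a finite-time singularity leaves smooth radiation, then both the self-dual and the anti-self-dual curvature concentrate there, each with at least the energy $\Egs$ of one instanton. Hence, in every topological class, blow-up with smooth radiation is impossible when the energy exceeds the Bogomolny bound by less than $2\Egs$. No soliton resolution is assumed. The proof compares the solution with its radiation by means of a relative Bogomolny energy on hyperboloids.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem and main results}

Let $G$ be a compact group of orthogonal matrices. We assume that its Lie algebra $\g$ is not abelian, and fix any $\mathrm{Ad}$-invariant inner product on $\g$. A connection on Minkowski space $\R^{1+4}$ is a $\g$-valued $1$-form $A$, with covariant derivative $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$ and curvature $F=dA+\frac12[A\wedge A]$. The Yang--Mills equation is
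\begin{equation}\label{YM}
D^\mu F_{\mu\nu}=0.
\end{equation}
It is invariant under gauge transformations $g\cdot A=gAg^{-1}-dg\,g^{-1}$ and under the scaling $A\mapsto\lambda A(\lambda\,\cdot)$.

Write $F=dt\wedge\mathbf E+\mathbf B$, and let $\mathbf B^\pm=\frac12(\mathbf B\pm*\mathbf B)$ be the self-dual and anti-self-dual parts of the magnetic field. The energy and the topological charge are
\[
\mathcal E=\int_{\R^4}\big(|\mathbf E|^2+|\mathbf B|^2\big)\,dx,\qquad
\chi=\int_{\R^4}\big(|\mathbf B^-|^2-|\mathbf B^+|^2\big)\,dx .
\]
Both are conserved and scale invariant. They satisfy the Bogomolny identities
\begin{equation}\label{Bog}
\mathcal E\mp\chi=\int_{\R^4}\big(|\mathbf E|^2+2|\mathbf B^\pm|^2\big)\,dx .
\end{equation}
Thus $\mathcal E\ge|\chi|$, and equality holds for the instantons \cite{BPST,ADHM}. We denote by $\Egs$ the least energy of a non-flat static solution. For $G=SU(2)$ and $\la\xi,\eta\ra=-\operatorname{tr}\xi\eta$, one has $\Egs=8\pi^2$ and $\chi\in8\pi^2\mathbb Z$.

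\medskip

Global well-posedness of \eqref{YM} at small energy was proved by Krieger and Tataru \cite{KT}. The large data theory is due to Oh and Tataru \cite{OT1,OT2}. They proved local well-posedness in every topological class, and scattering for topologically trivial data with $\mathcal E<2\Egs$. They also showed that a solution which blows up bubbles off a soliton along a sequence of times. Blow-up does occur: the collapse of an equivariant instanton was analyzed formally by Bizo\'n, Ovchinnikov and Sigal \cite{BOS}, and such solutions were constructed by Krieger, Schlag and Tataru \cite{KST} and by Rapha\"el and Rodnianski \cite{RR}.

Away from the singular points, a solution has a limit at the blow-up time. This limit, or the solution that it generates, is called the \emph{radiation}. Whether the radiation can be smooth depends on the equation. Blow-up with very regular radiation exists for the energy-critical wave equation in dimension five \cite{J5} and for $1$-equivariant wave maps \cite{JLR}. Jendrej \cite{J} bounded the speed of radial one-bubble blow-up with regular radiation for the wave equation in dimensions three to five. The result closest to ours is that of Jendrej, Yin and Zhao \cite{JYZ}: for $k$-equivariant wave maps into $\mathbb S^2$ with $k\ge2$, the radiation of a blow-up solution is never in $H^3\times H^2$. The equivariant reduction of \eqref{YM} closely resembles the case $k=2$.

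The proofs in \cite{J,JYZ} begin with a decomposition of the solution into concentric bubbles, valid at all times close to blow-up. Without symmetry, the bubbles of \eqref{YM} range over moduli spaces of arbitrarily large dimension, and they may move at different velocities and collide. To our knowledge, neither such a decomposition nor any obstruction to smooth radiation was known in this setting.

\medskip

Let $A$ be a smooth solution of \eqref{YM} on $[0,T)\times U$, where $U\subset\R^4$ is open, and let $x_0\in U$. We call $(T,x_0)$ \emph{regular} if, in some gauge, $A$ extends smoothly to a neighborhood of this point. Otherwise we call it \emph{singular}.

\begin{defn}\label{def:rad}
The solution $A$ has \emph{smooth radiation} at $(T,x_0)$ if there are $\delta>0$ and a smooth solution $A^*$ of \eqref{YM} on $\{|t-T|<\delta,\ |x-x_0|<\delta\}$ which is gauge equivalent to $A$ on $\{0<T-t<|x-x_0|<\delta\}$.
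\end{defn}

By local existence and finite speed of propagation for smooth data, this says that the Cauchy data of $A$ at time $T$, on a punctured ball around $x_0$, extend smoothly across $x_0$ in some gauge.

\begin{thm}\label{thm:main}
Let $A$ be a smooth solution of \eqref{YM} on $[0,T)\times\R^4$, $T<\infty$, whose initial data have finite energy and satisfy
\begin{equation}\label{threshold}
\mathcal E<|\chi|+2\Egs .
\end{equation}
Then there is no singular point $(T,x_0)$ at which $A$ has smooth radiation.
\end{thm}

We deduce this from a local statement which holds at any energy. Set
\begin{equation}\label{def:m}
m_\pm=\lim_{t\to T}\int_{|x-x_0|\le T-t}\big(|\mathbf E|^2+2|\mathbf B^\pm|^2\big)\,dx .
\end{equation}
The integrals are nonincreasing in $t$ (see Section~\ref{sec:current}), so the limits exist and are finite. Next, let $\Sigma_\rho$ be the hyperboloid $T-t=(\rho^2+|x-x_0|^2)^{1/2}$, with the induced metric and the orientation given by $x$. Let $F_\rho^\pm$ be the self-dual and anti-self-dual parts of the restriction of $F$ to $\Sigma_\rho$, and set
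\[
\beta_\pm=\sup_{0<c<1}\ \limsup_{\rho\to0}\int_{\Sigma_\rho\cap\{|x-x_0|\le c(T-t)\}}|F_\rho^\pm|^2 .
\]

\begin{thm}\label{thm:local}
Let $A$ be a smooth solution of \eqref{YM} on $[0,T)\times U$. If $(T,x_0)$ is singular and $A$ has smooth radiation there, then
\[
m_+\ge2\beta_+\ge2\Egs\qquad\text{and}\qquad m_-\ge2\beta_-\ge2\Egs .
\]
\end{thm}

\begin{rem}
Condition \eqref{threshold} holds on a neighborhood, in the energy space, of every instanton of every charge. In particular it holds for the blow-up solutions of \cite{KST,RR} with energy close to $\Egs$. Since the energy absorbed at $(T,x_0)$ is $\frac12(m_++m_-)$, Theorem~\ref{thm:local} also excludes smooth radiation at any singular point which absorbs less than $2\Egs$, whatever the total energy.
\end{rem}

\begin{rem}
Every timelike ray through $(T,x_0)$ is orthogonal to $\Sigma_\rho$. Hence $\beta_\pm$ measures a bubble moving along such a ray in its own rest frame. In this sense Theorem~\ref{thm:local} covers the collapse of any number of instantons of the same duality, with arbitrary scales and velocities.
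\end{rem}

\begin{rem}
We do not decide whether instantons and anti-instantons can collapse together and leave smooth radiation. We also do not look for the weakest assumption on $A^*$. The estimates below depend on $A^*$ only through the supremum of its curvature.
\end{rem}

\begin{rem}
For the Yang--Mills heat flow in dimension four, Waldron \cite{W1} showed that a finite-time singularity requires concentration of both halves of the curvature; see Dayaprema and Waldron \cite{DW} for the optimal threshold. He later excluded finite-time singularities altogether \cite{W2}. Theorem~\ref{thm:local} is a hyperbolic counterpart of the first result. By \cite{RR}, it fails if the assumption on the radiation is dropped.
\end{rem}

\subsection{Strategy of the proof}

Put $A$ and $A^*$ in a temporal gauge in which they agree outside the light cone, and let $a=A-A^*$. By the Bianchi identity, $(\mathbf E,\mathbf B^+)$ solves a linear first order system which conserves the $L^2$ norm in \eqref{Bog}, however concentrated $A$ is. The corresponding fields of $A^*$ solve the same system up to an error $O(|a|)$. If $z$ is the $L^2$ norm of the difference of the two pairs and $y=\|a\|_{L^2}$, then
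\[
|y'|\le z,\qquad |z'|\lesssim y .
\]
When $m_+=0$, both quantities vanish at the tip of the cone, and Gronwall's lemma gives $a=0$. For a single bubble at rest, $y$ plays the role of its scale. Expanding an energy around the radiation in order to obtain a differential inequality for the scale is the method of \cite{J,JYZ}. The Bogomolny structure was used in the equivariant blow-up analysis of \cite{RS,RR}.

In general $m_+$ need not vanish. It includes the kinetic energy of moving bubbles, energy concentrating along the cone, and energy in the necks between bubbles. We therefore replace time slices by hyperboloids, using the multiplier of Sterbenz and Tataru \cite{ST} and Oh and Tataru \cite{OT2}. In the variable $s=\log\rho$, equation \eqref{YM} becomes a damped wave equation on hyperbolic space, and $z^2$ is almost monotone. We select times $s_n\to-\infty$ at which the dissipation is small at all relevant scales. If $\beta_+<\Egs$, the gap theorem of Gursky, Kelleher and Streets \cite{GKS} forces every bubble at these times to be anti-self-dual. A three-annulus argument shows that the necks carry no energy; for wave maps, a result of this kind is due to Grinis \cite{Gr}. It follows that $z(s)\lesssim e^{s/2}$ and $y(s_n)\to0$. These two facts are enough to run Gronwall's lemma from $s_n$.

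Section~\ref{sec:prelim} collects facts on static connections and fixes the gauge and the coordinates. Section~\ref{sec:energy} contains the relative energy estimates, and Section~\ref{sec:sd} the decay of the self-dual curvature. The theorems are proved in Section~\ref{sec:proof}. Two auxiliary lemmas are proved in the appendices.

\subsection{Notation}

The Minkowski metric $\mathbf m$ has signature $(-,+,+,+,+)$. For a $2$-form on a Riemannian manifold, $|B|^2=\sum_{i<j}|B_{ij}|^2$ in an orthonormal frame. We write $d_A$ for the covariant exterior derivative, $d_A^*$ for its adjoint, and $\la v\ra=(1+|v|^2)^{1/2}$. In dimension four, the splitting $B=B^++B^-$ and the $L^2$ inner product of $2$-forms are conformally invariant. In Sections~\ref{sec:energy}--\ref{sec:proof}, constants may depend on the solution.

\section{Preliminaries}\label{sec:prelim}

\subsection{Static connections}

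We call a connection on a Riemannian four-manifold \emph{static} if its curvature $B$ satisfies $d_A^*B=0$. This equation is conformally invariant, and it implies $d_AB^\pm=0$.

\begin{lem}[Uhlenbeck \cite{U1,U2}]\label{lem:U}
There are $\eps_0\in(0,1)$ and $C>0$, depending only on $G$ and the inner product, with the following properties. Let $A$ be a smooth connection on a closed ball $\DD\subset\R^4$ of radius $r$, with $\int_\DD|B|^2\le\eps_0$.
\begin{enumerate}
\item There is $g\in H^2(\DD;G)$ such that $A^c=g\cdot A$ satisfies $d^*A^c=0$, has zero normal component on $\partial\DD$, and obeys $\|\nabla A^c\|_{L^2}+\|A^c\|_{L^4}\le C\|B\|_{L^2}$.
\item If $A$ is static, then $|B|\le Cr^{-2}\|B\|_{L^2(\DD)}$ at the center of $\DD$.
\end{enumerate}
Moreover, a weakly static connection $A\in H^1(\DD)$ with $d^*A=0$ is smooth in the interior of $\DD$.
\end{lem}

The constant $\eps_0$ is decreased once more in Appendix~\ref{app:compact} and is then fixed. Let
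\[
\gamma=\max\{|[\xi,\eta]|:\xi,\eta\in\g,\ |\xi|=|\eta|=1\}.
\]
The next lemma combines the Bochner formula with the refined Kato inequality of R\aa de \cite{Ra}.

\begin{lem}[{\cite[Sections 2 and 3.1]{GKS}}]\label{lem:Kato}
Let $A$ be a smooth static connection over an open subset of $\R^4$, and let $f=|B^+|^{1/2}$ or $f=|B^-|^{1/2}$. Then, in the sense of distributions,
\[
-\Delta f\le\sqrt{2/3}\,\gamma f^3 .
\]
If $b$ is a $\g$-valued $2$-form with $db=0$ and $d^*b=0$, then $|b^\pm|^{1/2}$ are subharmonic.
\end{lem}

The second assertion is the first one for the zero bracket. The squared norm of $2$-forms in \cite{GKS} is twice ours, and the computation there uses only the invariance of the inner product.

We also need two Liouville theorems. The first is the gap theorem of \cite{GKS}. The second is a form of the nonexistence of self-similar solutions in \cite{OT2}. Appendix~\ref{app:Liouville} proves them as stated here.

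\begin{lem}\label{lem:Liouville}
Let $S$ be a finite set.
\begin{enumerate}
\item A smooth static connection on a $G$-bundle over $\R^4\setminus S$ with $\int|B^+|^2<\Egs$ satisfies $B^+=0$.
\item Let $\Hy$ be the four-dimensional hyperbolic space and $o\in\Hy$. A smooth static connection on a $G$-bundle over $\Hy\setminus S$ with $\int\cosh(\dist(\cdot,o))\,|B|^2<\infty$ is flat.
\end{enumerate}
\end{lem}

\subsection{Reduction to a light cone}\label{sec:reduction}

From now on $A$ has smooth radiation at $(T,x_0)$. We translate this point to the origin, reverse time and rescale. Then $A$ is smooth on $\{0<t<2,\ |x|<2\}$, $A^*$ is smooth on $\{|t|<2,\ |x|<2\}$, and they are gauge equivalent on $\{0<t<|x|<2\}$. We work in the cone
\[
\mathcal C=\{(t,x):0<t\le1,\ r\le t\},\qquad r=|x|.
\]

By solving ordinary differential equations in $t$, we put both connections in the temporal gauge $A_0=A_0^*=0$. The gauge transformation $g$ which relates them outside the cone is then independent of $t$. It is thus a smooth function of $x$ for $0<r<2$, possibly singular at $x=0$. We replace $A^*$ by $g\cdot A^*$. The new $A^*$ is a smooth solution away from the axis $\{x=0\}$, and its curvature $F^*$ is bounded on $\mathcal C$. Define
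\[
a=A-A^*,\qquad \Phi=F-F^* .
\]
Both vanish for $r\ge t$. Moreover $a_0=0$ and
\begin{equation}\label{a-int}
a_j(t,x)=\int_r^t\Phi_{0j}(t',x)\,dt' .
\end{equation}

Let $|\cdot|_e$ denote the Euclidean norm of Cartesian components. The energy of $A$ on the slices of $\mathcal C$ is nondecreasing in $t$, hence bounded. So $\|\Phi(t)\|_{L^2(r\le t)}$ is bounded, and Hardy's inequality in $t$ gives
\begin{equation}\label{Hardy}
\iint_{\mathcal C}\frac{|a|_e^2}{(t-r)^2}\,dx\,dt\lesssim\iint_{\mathcal C}|\Phi|_e^2\,dx\,dt<\infty .
\end{equation}

\subsection{Self-similar coordinates}

Inside the cone we write
\[
(t,x)=e^s(\la v\ra,v),\qquad \rho=e^s=(t^2-r^2)^{1/2},\qquad v\in\R^4 .
\]
Then $\mathbf m=e^{2s}(-ds^2+h)$, where $\Hy=(\R^4,h)$ is hyperbolic space. Its volume element is $dv/\la v\ra$, and $\la v\ra=\cosh\dist(v,0)$. We denote its open balls by $\BB(v,R)$. For $s<0$, the part of $\Sigma_\rho$ in $\mathcal C$ is
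\[
\Omega_s=\{v:e^s\la v\ra\le1\}.
\]
These sets increase to $\Hy$ as $s\to-\infty$. Unless stated otherwise, norms and integrals at fixed $s$ refer to $h$, and $\|\cdot\|$ is the norm of $L^2(\Omega_s)$.

Write $F=ds\wedge E+B$, and likewise $F^*=ds\wedge E^*+B^*$ and $\Phi=ds\wedge\hE+\hB$. On $2$-forms, the Hodge star of $\mathbf m$ is $e^s$ times that of $-ds^2+h$. Hence \eqref{YM} and the Bianchi identity give
\begin{equation}\label{YMH}
D_sE+E=-d_A^*B=-2d_A^*B^+,\qquad D_sB=d_AE,
\end{equation}
where $d_A$ and $d_A^*$ act on $\Hy$. The density $e=|E|^2+|B|^2$ satisfies
\begin{equation}\label{locid}
\partial_se=-2|E|^2+\dv j,\qquad |j|\le2|E||B|\le e .
\end{equation}
In particular, for $0\le\tau\le R$,
\begin{equation}\label{locineq}
\int_{\BB(v,R-\tau)}e(s+\tau)\le\int_{\BB(v,R)}e(s).
\end{equation}
By conformal invariance,
\begin{equation}\label{beta}
\beta_\pm=\sup_{K\subset\Hy\ \mathrm{compact}}\ \limsup_{s\to-\infty}\int_K|B^\pm(s)|^2 .
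\end{equation}

To compare the two coordinate systems we use the unit vectors
\begin{equation}\label{frame}
\partial_\rho=\la v\ra\partial_t+|v|\partial_r,\qquad
\mathbf n=|v|\partial_t+\la v\ra\partial_r .
\end{equation}
The vector $\mathbf n$ and three unit angular vectors form an orthonormal frame of $\Sigma_\rho$. We have $\partial_t=\la v\ra\partial_\rho-|v|\mathbf n$ and $\partial_\rho\wedge\mathbf n=\partial_t\wedge\partial_r$. The components of $F^*$ in the resulting spacetime frame are therefore $O(\la v\ra)$. The components of $E^*$ and $B^*$ in an $h$-orthonormal frame are $\rho^2$ times these, so
\begin{equation}\label{Fstar}
|E^*|+|B^*|\lesssim e^{2s}\la v\ra\le e^s\qquad\text{on }\Omega_s .
\end{equation}

\section{Energy estimates}\label{sec:energy}

The relative Bogomolny energies are
\[
Z_\pm(s)^2=\int_{\Omega_s}\big(|\hE|^2+2|\hB^\pm|^2\big).
\]

\begin{prop}\label{prop:energy}
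For $s_1<s<0$ we have
\begin{align}
Z_\pm(s)^2+2\int_{-\infty}^s\|\hE(s')\|^2\,ds'&\le m_\pm+Ce^s,\label{mono1}\\
Z_\pm(s)^2&\le Z_\pm(s_1)^2+Ce^s,\label{mono2}\\
\int_{\Omega_s}\la v\ra\Big((|B|-|E|)^2+(|\hB|-|\hE|)^2\Big)&\le C.\label{weighted}
\end{align}
\end{prop}

The rest of this section proves the proposition and records its consequences.

\subsection{The Bogomolny currents}\label{sec:current}

Let $X$ be a future directed unit timelike vector field. Complete it, at a given point, to a positive orthonormal frame $(X,e_1,\dots,e_4)$, and put $\mathsf E_j=\Phi(X,e_j)$ and $\mathsf B_{ij}=\Phi(e_i,e_j)$. Define
\[
J_X^\pm=\big(|\mathsf E|^2+2|\mathsf B^\pm|^2\big)X-4\sum_{i,j}\la\mathsf B^\pm_{ij},\mathsf E_j\ra e_i .
\]
The contraction of $\mathsf B^\pm$ with any unit vector has norm $|\mathsf B^\pm|/\sqrt2$. Hence $J_X^\pm$ is future directed and causal, or zero. Inserting $2\mathsf B^\pm=\mathsf B\pm*\mathsf B$, we find
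\[
(J_X^\pm)^\mu=-T^{\mu\nu}[\Phi]X_\nu\pm P^\mu,\qquad
T_{\mu\nu}[\Phi]=2\la\Phi_{\mu\kappa},\Phi_\nu{}^{\kappa}\ra-\tfrac12\mathbf m_{\mu\nu}\la\Phi_{\kappa\lambda},\Phi^{\kappa\lambda}\ra,
\]
where $P$ is defined by $\iota_P(dt\wedge dx)=\la\Phi\wedge\Phi\ra$ and does not depend on $X$.

The divergences of $T[\Phi]$ and $P$ are sums of products of $\Phi$ with
\[
D^\mu\Phi_{\mu\nu}=-[a^\mu,F^*_{\mu\nu}]\qquad\text{or}\qquad d_A\Phi=-[a\wedge F^*],
\]
where $d_A$ acts on spacetime forms. Since $F^*$ is bounded, we obtain, away from the axis,
\begin{equation}\label{divJ}
\dv J_X^\pm=-T^{\mu\nu}[\Phi]\,\partial_\mu X_\nu+O\big(|X|_e|a|_e|\Phi|_e\big).
\end{equation}
For $t\ge\delta>0$ the form $\Phi$ is bounded. The flux through a thin tube around the axis thus tends to zero with its radius, and the axis can be ignored in the divergence theorem.

If we replace $\Phi$ by $F$ and take $X=\partial_t$, the currents are conserved. This gives the monotonicity stated after \eqref{def:m}.

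\subsection{Almost monotonicity}

For $\eps\ge0$ let
\[
\rho_\eps=\big((t+\eps)^2-r^2\big)^{1/2},\qquad X_\eps=\rho_\eps^{-1}\big((t+\eps)\partial_t+r\partial_r\big).
\]
The derivative of $X_\eps$ is $\rho_\eps^{-1}$ times the projection onto $X_\eps^\perp$, and the trace of $T[\Phi]$ on $X_\eps^\perp$ is $2|\mathsf E|^2$. Also,
\[
|X_\eps|_e\lesssim\frac{t+\eps}{\rho_\eps}\le\frac t\rho\le\frac\rho{t-r}.
\]
So \eqref{divJ} becomes
\begin{equation}\label{divJ2}
\dv J^\pm_{X_\eps}=-\frac2{\rho_\eps}|\mathsf E|^2+O\Big(\rho\,\frac{|a|_e}{t-r}\,|\Phi|_e\Big).
\end{equation}
By \eqref{Hardy}, the integral of the error over $\mathcal C\cap\{\rho\le e^s\}$ is $O(e^s)$, uniformly in $\eps$.

Let $\eps>0$ and $0<\delta<e^s$, and integrate \eqref{divJ2} over $\mathcal C\cap\{\rho\le e^s,\ t\ge\delta\}$. There is no flux through $r=t$, where $\Phi=0$. The outgoing flux through $t=1$ is nonnegative, and we discard it. As $\delta\to0$, the incoming flux through $t=\delta$ tends to $m_\pm$, because $X_\eps\to\partial_t$ uniformly on this slice and $\|F^*(\delta)\|_{L^2(r\le\delta)}\to0$. We then let $\eps\to0$, and apply Fatou's lemma to the flux through $\rho=e^s$ and to the bulk term. Since $X_0=\partial_\rho$, these two terms become the left-hand side of \eqref{mono1}.

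Integrating \eqref{divJ2} with $\eps=0$ over $\mathcal C\cap\{e^{s_1}\le\rho\le e^s\}$ gives \eqref{mono2}.

\subsection{The region near the light cone}

The flux of the ordinary energy of $A$ through $\Sigma_\rho\cap\mathcal C$ is the integral of $T[F](\partial_t,\partial_\rho)$. By energy conservation it is at most the energy on $\{t=1,\ r\le1\}$. The same holds for $F^*$, since $T[F^*]$ is gauge invariant. The quadratic form $T[\,\cdot\,](\partial_t,\partial_\rho)$ is nonnegative, so the corresponding integral for $\Phi$ is also bounded. By \eqref{frame},
\[
\rho^4\,T[F](\partial_t,\partial_\rho)\ge\la v\ra\big(|E|^2+|B|^2\big)-2|v||E||B|\ge\la v\ra(|B|-|E|)^2,
\]
and similarly for $\Phi$. This proves \eqref{weighted} and completes the proof of Proposition~\ref{prop:energy}.

\medskip

It follows from \eqref{weighted} that, for $R\ge1$,
\begin{equation}\label{far}
\int_{\Omega_s\cap\{|v|\ge R\}}|\hB|^2\le2\|\hE(s)\|^2+\frac CR .
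\end{equation}
Let $m=\frac12(m_++m_-)$. By \eqref{mono1}, \eqref{Fstar} and \eqref{beta}, for each compact $K\subset\Hy$ and some $s_K<0$,
\begin{equation}\label{compactbounds}
2\beta_\pm\le m_\pm,\qquad
\limsup_{s\to-\infty}\int_Ke(s)\le m,\qquad
\int_{-\infty}^{s_K}\int_K|E|^2\,ds<\infty .
\end{equation}

\section{Estimates on the self-dual curvature}\label{sec:sd}

Throughout this section we assume that $\beta_+<\Egs$.

\begin{prop}\label{prop:decay}
For all $s<0$,
\begin{equation}\label{decay}
Z_+(s)\lesssim e^{s/2}.
\end{equation}
Moreover, there are times $s_n\to-\infty$ and a finite set $S\subset\Hy$ such that
\begin{equation}\label{conc}
e(s_n)\to0\quad\text{in }L^1_{\mathrm{loc}}(\Hy\setminus S).
\end{equation}
\end{prop}

\subsection{Choice of times}

On any compact subset of $\Hy$, and for $s$ sufficiently negative, define
\[
\rr(s,v)=\max\Big\{R\le1:\int_{\BB(v,R)}e(s)\le\eps_0\Big\},\qquad
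k(s,v)=\frac1{\rr(s,v)}\int_s^{s+\rr(s,v)/2}|E(s',v)|^2\,ds' .
\]
The function $\rr$ is positive, upper semicontinuous, and $1$-Lipschitz in $v$. If $\rr(s,v)<1$, the ball $\BB(v,\rr(s,v))$ carries energy exactly $\eps_0$. By \eqref{locineq},
\begin{equation}\label{rtime}
\rr(s+\tau,v)\ge\rr(s,v)-\tau\qquad\text{for }\tau\ge0 .
\end{equation}

\begin{lem}\label{lem:times}
There are $s_n\to-\infty$ such that $\|\hE(s_n)\|\to0$ and $\int_Kk(s_n)\to0$ for every compact $K\subset\Hy$.
\end{lem}

\begin{proof}
Fix $v$ and $s'$. Let $I=\{s\le s':s'-s\le\rr(s,v)/2\}$ and $\ell=s'-\inf I$. If $s_2\le s_1$ both lie in $I$, then \eqref{rtime} gives
\[
\rr(s_1,v)\ge2(s'-s_2)-(s_1-s_2)\ge s'-s_2 .
\]
Thus $\rr\ge\ell$ on $I$, while $I$ has measure at most $\ell$. So $\int_I\rr(s,v)^{-1}ds\le1$. By Fubini's theorem and \eqref{compactbounds}, the function $s\mapsto\int_Kk(s)$ is integrable near $-\infty$ for every compact $K$. By \eqref{mono1}, so is $\|\hE(s)\|^2$. It suffices to choose $s_n\le-n$ with $\|\hE(s_n)\|^2+\int_{|v|\le n}k(s_n)\le1/n$.
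\end{proof}

\subsection{Bubbles}

For $\alpha\in[0,1]$ let
\[
M_\alpha=\{w\in\R^4:\alpha|w|<2\},\qquad h_\alpha=\big(1-\alpha^2|w|^2/4\big)^{-2}|dw|^2 .
\]
To \emph{rescale by $\alpha>0$ around $(\bar s,p)$} means to identify $(\Hy,\alpha^{-2}h)$ with $(M_\alpha,h_\alpha)$ by an oriented isometry sending $p$ to $0$, and to use the time $\sigma=(s-\bar s)/\alpha$. Writing now $F=d\sigma\wedge E+B$, we have
\begin{equation}\label{YMa}
D_\sigma E+\alpha E=-d_A^*B,\qquad D_\sigma B=d_AE\qquad\text{on }(M_\alpha,h_\alpha).
\end{equation}
The integrals of $e$ and $k$ are unchanged, and $\rr$ is divided by $\alpha$.

The following lemma is proved in Appendix~\ref{app:compact}. Its first case is similar to the local compactness theorem in \cite{OT2}.

\begin{lem}\label{lem:compact}
Let $\alpha_n\to\alpha$ in $[0,1]$, and let $\nu_n>0$ satisfy either $\nu_n\equiv1$ or $\nu_n\to0$. Let $V\subset M_\alpha$ be open, and let $A_n$ solve \eqref{YMa} with parameter $\alpha_n$. Assume that every point of $V$ is the center of a closed coordinate ball $\DD\subset V$ such that, for some $\tau>0$ and all large $n$, $A_n$ is smooth on $[0,\tau]\times\DD$ and
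\begin{equation}\label{hyp}
\sup_{0\le\sigma\le\tau}\int_\DD e_n(\sigma)\le\min(\eps_0,\nu_n^2),\qquad
\int_0^\tau\int_\DD|E_n|^2\,d\sigma=o(\nu_n^2).
\end{equation}
Then, along a subsequence and with Euclidean norms,
\[
\nu_n^{-1}|E_n(0)|\to0,\qquad\nu_n^{-1}|B_n^\pm(0)|\to b_\pm\qquad\text{in }L^2_{\mathrm{loc}}(V).
\]
If $\nu_n\equiv1$, then $b_\pm=|B_\infty^\pm|$ for a smooth static connection on a $G$-bundle over $V$. If $\nu_n\to0$, then $b_\pm^{1/2}$ are continuous and subharmonic.
\end{lem}

\begin{lem}\label{lem:bubbles}
After passing to a subsequence of $s_n$, \eqref{conc} holds for a finite set $S$. Moreover, for every compact $K\subset\Hy$,
\begin{equation}\label{ballsmall}
\lim_{n\to\infty}\ \sup_{p\in K}\int_{\BB(p,\rr(s_n,p)/2)}|B^+(s_n)|^2=0 .
\end{equation}
\end{lem}

\begin{proof}
Take any $p_n\in K$ and $\alpha_n\in[\rr(s_n,p_n),1]$, and rescale by $\alpha_n$ around $(s_n,p_n)$. We may assume that $\alpha_n\to\alpha$. For large $n$, each compact subset of $M_\alpha$ corresponds to a subset of a fixed compact subset of $\Hy$.

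The functions $\rr_n=\rr(s_n,\cdot)/\alpha_n$ are $1$-Lipschitz for $h_{\alpha_n}$, and $\rr_n(0)\le1$. Along a subsequence they converge locally uniformly to a function $\rr_\infty$. Let $S'$ be its zero set. Every neighborhood of a point of $S'$ carries energy at least $\eps_0$ for large $n$. So $S'$ has at most $m/\eps_0$ points, by \eqref{compactbounds}.

Let $w\notin S'$ and $R=\rr_\infty(w)$. Take $\tau=R/4$ and a small coordinate ball $\DD$ centered at $w$. For large $n$ we have $R/2\le\rr_n\le2R$ on $\DD$. By \eqref{locineq}, the energy in $\DD$ is at most $\eps_0$ for $0\le\sigma\le\tau$. By Lemma~\ref{lem:times},
\[
\int_0^\tau\int_\DD|E_n|^2\,d\sigma\le2R\int_\DD k\to0 .
\]
Thus Lemma~\ref{lem:compact} applies with $\nu_n\equiv1$ and yields a static connection over $M_\alpha\setminus S'$.

If $\alpha=0$, then $\int|B_\infty^+|^2\le\beta_+<\Egs$, and $B_\infty^+=0$ by Lemma~\ref{lem:Liouville}(1). If $\alpha>0$, then $(M_\alpha,\alpha^2h_\alpha)$ is hyperbolic space. Since $p_n$ is bounded, \eqref{weighted} passes to the limit and gives the hypothesis of Lemma~\ref{lem:Liouville}(2). In this case $B_\infty=0$.

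The choice $p_n=0$, $\alpha_n=1$ proves \eqref{conc}. If \eqref{ballsmall} failed along points $p_n$, we would choose $\alpha_n=\rr(s_n,p_n)$. Then $\rr_\infty(0)=1$, so $S'$ does not meet the open $h_\alpha$-ball of radius $1$ around $0$. The strong convergence to $B_\infty^+=0$ on compact subsets of this ball gives a contradiction.
\end{proof}

\subsection{Necks}

Given $s$ and $p$, set
\[
\mathcal A_j=\{2^{j-1}\le\dist(\cdot,p)<2^j\},\qquad
\mu_j=\int_{\mathcal A_j}e(s),\qquad\kappa_j=\int_{\mathcal A_j}k(s).
\]

\begin{lem}\label{lem:neck}
There are an integer $L\ge2$ and $\eps_1\in(0,2^{-L})$, independent of $s$ and $p$, such that
\begin{equation}\label{good}
\rr(s,p)\le2^j\le\eps_1\qquad\text{and}\qquad\sum_{|l-j|\le L}\mu_l\le\eps_1
\end{equation}
imply
\begin{equation}\label{three}
\mu_j\le\frac1{2(2L+1)}\sum_{|l-j|\le L}\mu_l+\frac1{\eps_1}\sum_{|l-j|\le L}\kappa_l .
\end{equation}
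\end{lem}

\begin{proof}
Fix $L$, and suppose that there is a sequence of counterexamples, indexed by $n$, with $\eps_1\to0$. Let $\nu_n^2=\sum_{|l-j|\le L}\mu_l$. Then
\begin{equation}\label{counter}
0<\nu_n\to0,\qquad\sum_{|l-j|\le L}\kappa_l=o(\nu_n^2),\qquad\frac{\mu_j}{\nu_n^2}\ge\frac1{2(2L+1)} .
\end{equation}
Rescale by $\alpha_n=2^j\to0$ around $(s,p)$. The union of the $2L+1$ annuli converges to
\[
V=\{2^{-L-1}<|w|<2^L\}\subset\R^4 .
\]

Let $w\in V$ be at distance $4d$ from $\partial V$. Let $\DD$ be the ball of radius $d$ around $w$, and let $\tau=d/2$. For large $n$, \eqref{locineq} gives the first condition in \eqref{hyp}. On $\DD$, the rescaled function $\rr_n$ is at least $2d$ because $\nu_n^2\le\eps_0$, and at most $2^{L+1}$ because $\rr_n(0)\le1$. The second condition in \eqref{hyp} therefore follows from \eqref{counter}.

Lemma~\ref{lem:compact} provides subharmonic functions $f_\pm=b_\pm^{1/2}$ with $\int_Vf_\pm^4\le1$. By the mean value inequality, $f_\pm\le C/|w|$ on the spheres $|w|=2^{-L}$ and $|w|=2^{L-1}$, where $C$ is an absolute constant. By the maximum principle,
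\[
f_\pm\le2C\,2^{-L}\big(1+|w|^{-2}\big)
\]
between these spheres. The strong convergence in Lemma~\ref{lem:compact} now gives
\[
\lim_{n\to\infty}\frac{\mu_j}{\nu_n^2}=\int_{1/2\le|w|\le1}(f_+^4+f_-^4)\le C'2^{-4L},
\]
with $C'$ absolute. This contradicts \eqref{counter} if $L$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Only \eqref{decay} remains to be proved. We first show that
\begin{equation}\label{Bplus}
\int_K|B^+(s_n)|^2\to0\qquad\text{for every compact }K\subset\Hy .
\end{equation}
We work at time $s_n$ and omit it from the notation.

Choose points $p_1,p_2,\dots$ of $K$ successively, as long as possible, so that $p_i$ minimizes $\rr$ on the compact set
\[
\{v\in K:\dist(v,p_{i'})\ge\rr(v)+\rr(p_{i'})\text{ for all }i'<i\}.
\]
The balls $\BB(p_i,\rr(p_i))$ are disjoint, and each has radius $1$ or energy $\eps_0$. Their number is thus bounded independently of $n$. Given $v\in K$, consider the first $i$ with $\dist(v,p_i)<\rr(v)+\rr(p_i)$. Then $\rr(p_i)\le\rr(v)$ by minimality. Hence $K$ is covered by the sets $K(p_i)$, where
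\[
K(p)=\{v\in K:\rr(p)\le\rr(v),\ \dist(v,p)<2\rr(v)\}.
\]

Fix $p=p_i$, and let $\mathcal J=\{j\in\mathbb Z:\rr(p)\le2^j\le2\}$. The set $K(p)$ is the union of the pieces $K(p)\cap\BB(p,\rr(p))$ and $K(p)\cap\mathcal A_j$, $j\in\mathcal J$. On each piece, $\rr$ is at least one eighth of the diameter of the piece. So each piece is covered by a bounded number of balls $\BB(v,\rr(v)/2)$ with $v\in K$. By \eqref{ballsmall}, the integral of $|B^+|^2$ over each piece is $o(1)$, uniformly in $p$ and $j$.

Call $j$ \emph{good} if it satisfies \eqref{good}. By \eqref{compactbounds}, the number of $j\in\mathcal J$ which are not good is bounded independently of $n$. For an integer $N\ge0$, let $\mathcal J_N$ be the set of $j$ such that every integer within distance $NL$ of $j$ is good. Then $\mathcal J\setminus\mathcal J_N$ has at most $C_N$ elements. Summing \eqref{three} over $\mathcal J_{N+1}$ and using Lemma~\ref{lem:times}, we get
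\[
\sum_{j\in\mathcal J_{N+1}}\mu_j\le\frac12\sum_{j\in\mathcal J_N}\mu_j+o(1).
\]
So $\sum_{\mathcal J_N}\mu_j\le2^{-N}m+o(1)$. The remaining pieces number at most $C_N+1$, and therefore
\[
\int_{K(p)}|B^+|^2\le2^{-N}m+o(1)
\]
for each fixed $N$. We sum over $p=p_i$, let $n\to\infty$, and then let $N\to\infty$. This proves \eqref{Bplus}.

Together, \eqref{Bplus}, \eqref{Fstar}, \eqref{far} and $\|\hE(s_n)\|\to0$ give $Z_+(s_n)\to0$. Taking $s_1=s_n$ in \eqref{mono2} and letting $n\to\infty$, we obtain \eqref{decay}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

By \eqref{compactbounds} we have $m_\pm\ge2\beta_\pm$. A reflection in $x$ exchanges the two signs. To prove Theorem~\ref{thm:local}, it is therefore enough to assume that $\beta_+<\Egs$ and show that the tip of the cone is regular. Let $s_n$ and $S$ be given by Proposition~\ref{prop:decay}. We write $a(s)$ for the restriction of the form $a$ to $\{s\}\times\Omega_s$.

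\begin{lem}\label{lem:a}
We have $\|a(s_n)\|\to0$.
\end{lem}

\begin{proof}
Let $\Psi=|\hE|+|v|\la v\ra^{-1}|\hB|$. We first rewrite \eqref{a-int} as
\begin{equation}\label{a-pt}
|a(s)|(v)\lesssim\int_0^\infty e^l\,\Psi(s-l,e^lv)\,dl .
\end{equation}
The points $(t',x)$ in \eqref{a-int} have coordinates $\rho'=e^{s-l}$ and $v'=e^lv$ with $l\ge0$, and $\la v'\ra\,dt'=d\rho'$. At such a point, for a unit angular vector $\Theta$,
\[
\Phi(\partial_t,\partial_r)=\Phi(\partial_\rho,\mathbf n),\qquad
\Phi(\partial_t,\Theta)=\la v'\ra\Phi(\partial_\rho,\Theta)-|v'|\Phi(\mathbf n,\Theta).
\]
At $(t,x)$ we have $a(\mathbf n)=\la v\ra a(\partial_r)$, and $\la v\ra\le\la v'\ra$. So both $|a(\mathbf n)|$ and $|a(\Theta)|$ are at most $\int_0^\rho(\rho')^{-2}\Psi\,d\rho'$. Multiplying by $\rho$ to pass to the metric $h$, we get \eqref{a-pt}.

If $v\in\Omega_s$, then $e^lv\in\Omega_{s-l}$. Since the volume element is $dv/\la v\ra$, every function $f$ satisfies
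\begin{equation}\label{dil}
\|f(e^l\,\cdot)\|_{L^2(\Omega_s)}\le e^{-3l/2}\|f\|_{L^2(\Omega_{s-l})}.
\end{equation}
By Minkowski's inequality, a part $\Psi'$ of $\Psi$ thus contributes at most
\begin{equation}\label{contrib}
C\int_0^\infty e^{-l/2}\|\Psi'(s_n-l)\|\,dl
\end{equation}
to $\|a(s_n)\|$. Recall also that $\|\Psi(s)\|$ is bounded, by \eqref{mono1}.

Let $S_\delta$ be the union of the sets $\{|v-p|<\delta\}$, $p\in S$, with $\delta$ small. We split $\Psi$ into three parts.

\emph{Outside $S_\delta$.} Fix $l$ and $\zeta\in C_c^\infty(\Hy\setminus S)$. By \eqref{locid} and \eqref{compactbounds},
\[
\Big|\int\zeta^2e(s_n-l)-\int\zeta^2e(s_n)\Big|\le C_\zeta\int_{s_n-l}^{s_n}\int_{\operatorname{supp}\zeta}\big(|E|^2+|E||B|\big)\,ds\to0 .
\]
With \eqref{conc}, \eqref{Fstar}, \eqref{far} and \eqref{decay}, this shows that the $L^2$ norm of $\Psi(s_n-l)$ outside $S_\delta$ tends to zero. By dominated convergence in \eqref{contrib}, this part contributes $o(1)$.

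\emph{Near $p=0$, if $0\in S$.} Here $\Psi\le|\hE|+\delta|\hB|$. By \eqref{contrib} and \eqref{decay}, the contribution is $O(\delta)+o(1)$.

\emph{Near $p\in S\setminus\{0\}$.} For each $v$, the set of $l$ with $|e^lv-p|<\delta$ has measure $O(\delta)$. By the Cauchy--Schwarz inequality in \eqref{a-pt} and by \eqref{dil}, the square of the contribution is at most
\[
C\delta\int_0^\infty e^{-l}\|\Psi(s_n-l)\|^2\,dl\lesssim\delta .
\]

Hence $\limsup\|a(s_n)\|\lesssim\delta^{1/2}$ for every small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $n$. On $\{s_n\le s<0,\ v\in\Omega_s\setminus\{0\}\}$, define a smooth gauge transformation $q_n$ by
\[
\partial_sq_n=q_nA^*_s-A_sq_n,\qquad q_n(s_n)=1 .
\]
The solution $A^n=q_n\cdot A^*$ has the same $ds$ component as $A$. Let $E^n,B^n$ be its fields, and put
\[
a^n=A-A^n,\qquad H=E-E^n,\qquad W=(B-B^n)^+ .
\]
The bound \eqref{Fstar} holds for $E^n$ and $B^n$, because it is gauge invariant. Subtracting the equations \eqref{YMH} for $A$ and for $A^n$, we find
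\begin{equation}\label{diff}
\begin{aligned}
D_sa^n&=H,\\
D_sH+H&=-2d_A^*W+O(e^s|a^n|),\\
D_sW&=(d_AH)^++O(e^s|a^n|),
\end{aligned}
\end{equation}
with constants independent of $n$. Define
\[
y_n(s)=\|a^n(s)\|,\qquad z_n(s)^2=\|H(s)\|^2+2\|W(s)\|^2 .
\]
Since $q_n(s_n)=1$, we have $y_n(s_n)=\|a(s_n)\|$ and $z_n(s_n)=Z_+(s_n)$.

The last two equations in \eqref{diff} give
\[
\partial_s\big(|H|^2+2|W|^2\big)\le\dv j_n+Ce^s|a^n|\big(|H|+|W|\big),\qquad (j_n)_i=4\la W_{ij},H^j\ra,
\]
and $|j_n|\le|H|^2+2|W|^2$. The boundary of $\Omega_s$ moves inward with speed $\la v\ra/|v|>1$, so the boundary term has a favorable sign. The axis does not contribute, because $H$ and $W$ are bounded for fixed $n$. Thus $z_n(s)^2\le z_n(s_n)^2+C\int_{s_n}^se^{s'}y_nz_n\,ds'$. Using also the first equation in \eqref{diff}, we conclude that
\[
z_n(s)\le z_n(s_n)+C\int_{s_n}^se^{s'}y_n(s')\,ds',\qquad
y_n(s)\le y_n(s_n)+\int_{s_n}^sz_n(s')\,ds' .
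\]
Consequently,
\[
y_n(s)\le\|a(s_n)\|+|s_n|Z_+(s_n)+C\int_{s_n}^s|s'|e^{s'}y_n(s')\,ds' .
\]
The weight $|s'|e^{s'}$ is integrable on $(-\infty,0)$. Gronwall's lemma, Lemma~\ref{lem:a} and \eqref{decay} now give
\[
\sup_{s_n\le s<0}y_n(s)\lesssim\|a(s_n)\|+|s_n|e^{s_n/2}\to0 .
\]

So $A^n\to A$ in $L^2_{\mathrm{loc}}$ of the region $\{0<r<t<1\}$. The identity $dq_n=q_nA^*-A^nq_n$ shows that $q_n$ is bounded in $H^1_{\mathrm{loc}}$ there. A subsequence converges almost everywhere to a $G$-valued map $q$ with $dq=qA^*-Aq$. This equation implies that $q$ is smooth and that $A=q\cdot A^*$. Hence $|F|_e=|F^*|_e$ is bounded on $\mathcal C$.

It remains to extend $A$. We return to time slices and the gauge of Section~\ref{sec:reduction}. Let $N(t)=\sup_{0<t'\le t}\|\Phi(t')\|_{L^2(r\le t')}$. Since $\Phi$ is bounded, $N(t)\to0$ as $t\to0$. By \eqref{a-int}, $\|a(t)\|_{L^2(r\le t)}\le tN(t)$. Adding the two identities \eqref{divJ} with $X=\partial_t$, we get $N(t)^2\lesssim\int_0^tN(t')^2dt'$. So $N=0$ and $a=0$.

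In terms of the original smooth radiation $A^*$, this means that $dg=gA^*-Ag$ for $x\ne0$ and $0<t\le1$. At a fixed positive time, the coefficients of this equation are smooth across $x=0$. Hence $g$ extends to a Lipschitz map, and then to a smooth one. Thus $g\cdot A^*$ is a smooth extension of $A$ to a neighborhood of the origin, and the origin is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the monotonicity in \eqref{def:m} and by \eqref{Bog}, we have $m_\pm\le\mathcal E\mp\chi$ at every point $(T,x_0)$. So \eqref{threshold} gives $\min(m_+,m_-)<2\Egs$, and Theorem~\ref{thm:local} applies.
\end{proof}

\appendix

\section{Liouville theorems for static connections}\label{app:Liouville}

Here we prove Lemma~\ref{lem:Liouville}.

\emph{Part} (1). Let $\xi_1,\xi_2,\xi_3$ be unit vectors in $\g$ which maximize $\la[\xi_1,\xi_2],\xi_3\ra$. Then $[\xi_1,\xi_2]=\gamma\xi_3$ and cyclically, so these vectors span a copy of $\mathfrak{su}(2)$. The instanton of \cite{BPST} with values in this subalgebra has $|B|^2=96\gamma^{-2}(1+|x|^2)^{-4}$. Its energy is $16\pi^2/\gamma^2$, and so $\Egs\le16\pi^2/\gamma^2$.

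Let $f=|B^+|^{1/2}$. The hypothesis implies $\|f\|_{L^4}^2<4\pi/\gamma$. The function $f$ is continuous and its Laplacian is locally bounded below, so $f\in H^1_{\mathrm{loc}}(\R^4\setminus S)$. Test the inequality of Lemma~\ref{lem:Kato} with $\zeta^2f$, where $\zeta\in C_c^\infty(\R^4\setminus S)$. With the sharp Sobolev inequality \cite{Ta}, this gives
\[
\frac{8\pi}{\sqrt6}\|\zeta f\|_{L^4}^2\le\|\nabla(\zeta f)\|_{L^2}^2
\le\sqrt{2/3}\,\gamma\|f\|_{L^4}^2\|\zeta f\|_{L^4}^2+\|\nabla\zeta\|_{L^4}^2\|f\|^2_{L^4(\operatorname{supp}\nabla\zeta)} .
\]
Since $\sqrt{2/3}\cdot4\pi=8\pi/\sqrt6$, the first term on the right can be absorbed. Let $\zeta$ cut off on dyadic annuli which shrink to $S$ or go to infinity. Then $\|\nabla\zeta\|_{L^4}$ stays bounded and the last term tends to zero. Hence $f=0$.

\medskip

\emph{Part} (2). We use the logarithmic convexity method of Agmon and Nirenberg \cite{AN}. Represent $\Hy$ as the unit ball with $o$ at its center, and write the radius as $e^{-\tau}$. Then $\Hy\setminus\{o\}$ is conformal to the cylinder $(0,\infty)\times\mathbb S^3$, and $\cosh\dist(\cdot,o)=\coth\tau\ge1/\tau$. In the cylinder metric we thus have $\int\tau^{-1}|B|^2<\infty$. Applying Lemma~\ref{lem:U}(2) on balls of radius comparable to $\tau$, we find $\tau_0>0$ such that
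\[
|B|\lesssim\tau^{-3/2}\qquad\text{for }0<\tau<\tau_0 .
\]

Let $\phi$ be the contraction of $B^+$, or of $B^-$, with $\partial_\tau$. The equation $d_AB^\pm=0$ gives $D_\tau\phi=\mathcal L\phi$, where $\mathcal L$ is, up to sign, the symmetric operator $*d_A$ on $1$-forms over $\mathbb S^3$. The commutator $[D_\tau,\mathcal L]$ is a multiplication operator of size $O(|B|)$. The function $N(\tau)=\|\phi(\tau)\|_{L^2(\mathbb S^3)}^2$ therefore satisfies
\[
N'=2(\mathcal L\phi,\phi)_{L^2},\qquad N''\ge4\|\mathcal L\phi\|_{L^2}^2-C\tau^{-3/2}N .
\]
By the Cauchy--Schwarz inequality, $\log N-4C\tau^{1/2}$ is convex on every subinterval of $(0,\tau_0)$ on which $N>0$. A convex function on a bounded interval is bounded below. So if $N$ is positive at one point of $(0,\tau_0)$, then it has a positive lower bound on the whole interval. This contradicts $\int N\,d\tau/\tau<\infty$.

Hence $B=0$ for $\tau<\tau_0$. In local gauges, the Bochner formula gives $|\Delta B|\lesssim|B|+|\nabla B|$. By unique continuation \cite{Ar}, $B$ vanishes on the connected set $\Hy\setminus S$. \qed

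\section{Compactness for almost static solutions}\label{app:compact}

Here we prove Lemma~\ref{lem:compact}. Fix $\DD$ and $\tau$ as in \eqref{hyp}. We use Euclidean norms on $\DD$, and write $(\cdot,\cdot)$ for the Euclidean $L^2$ inner product. The metrics $h_{\alpha_n}$ are uniformly comparable to the Euclidean metric on $\DD$.

\medskip

\emph{Step 1: Dependence of the Coulomb gauge on the connection.} Let $A_1,A_2$ satisfy the assumptions of Lemma~\ref{lem:U}, with Coulomb forms $A_i^c=g_i\cdot A_i$. The map $q=g_2g_1^{-1}$ satisfies
\begin{equation}\label{dq}
dq=qA_1^c-A_2^cq+g_2(A_2-A_1)g_1^{-1}.
\end{equation}
Let $\bar q$ be the mean of the matrix $q$ over $\DD$. The forms $\bar qA_1^c$ and $A_2^c\bar q$ are orthogonal to gradients. Pairing \eqref{dq} with $dq$, we obtain
\[
\|dq\|_{L^2}\lesssim\eps_0^{1/2}\|q-\bar q\|_{L^4}+\|A_2-A_1\|_{L^2}.
\]
The Sobolev--Poincar\'e inequality $\|q-\bar q\|_{L^4}\lesssim\|dq\|_{L^2}$ is scale invariant. So for $\eps_0$ small, independently of $\DD$,
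\[
\|dq\|_{L^2}+\|q-\bar q\|_{L^4}\lesssim\|A_2-A_1\|_{L^2}.
\]

This has two consequences. First, the form $\Xi(A)=g^{-1}A^cg=A-g^{-1}dg$ does not depend on the choice of $g$ in Lemma~\ref{lem:U}, and
\begin{equation}\label{Xi}
\|\Xi(A_2)-\Xi(A_1)\|_{L^2}\lesssim\|A_2-A_1\|_{L^2}.
\end{equation}
Second, let $q_0$ be a point of $G$ closest to $\bar q$, and replace $g_2$ by $q_0^{-1}g_2$. Then $\|q-1\|_{L^4}\lesssim\|A_2-A_1\|_{L^2}$, and \eqref{dq} gives
\begin{equation}\label{Ac}
\|A_2^c-A_1^c\|_{L^2}\lesssim\|A_2-A_1\|_{L^2}.
\end{equation}

\medskip

\emph{Step 2: The weak limit.} Use a smooth gauge on $[0,\tau]\times\DD$ in which $A_n$ has no $d\sigma$ component. Then $\partial_\sigma A_n=E_n$, and \eqref{hyp} gives
\[
\sup_{0\le\sigma\le\tau}\|A_n(\sigma)-A_n(0)\|_{L^2}=o(\nu_n).
\]
Choose Coulomb gauges $g_n(\sigma)$, normalized relative to $g_n(0)$ as in \eqref{Ac}, and set
\[
u_n(\sigma)=\nu_n^{-1}\big(g_n(\sigma)\cdot A_n(\sigma)\big),\qquad
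b_n=du_n+\tfrac12\nu_n[u_n\wedge u_n].
\]
The forms $u_n(\sigma)$ are bounded in $H^1$, and $\nu_n\|u_n(\sigma)\|_{L^4}\lesssim\eps_0^{1/2}$. Along a subsequence, $u_n(0)\rightharpoonup u$ in $H^1$. By \eqref{Ac}, $u_n(\sigma)\to u$ in $L^2$, uniformly in $\sigma$. Let $\nu=\lim\nu_n$ and $b=du+\frac12\nu[u\wedge u]$. Then $b_n(\sigma_n)\rightharpoonup b$ in $L^2$ for every sequence $\sigma_n\in[0,\tau]$.

Fix $\theta\in C_c^\infty(0,\tau)$ with $\theta\ge0$ and $\int\theta=1$. Let $\varphi(\sigma)\in H_0^1(\DD)$ be a family of $1$-forms which is Lipschitz in $\sigma$ with values in $L^2$. Testing \eqref{YMa} with $\theta\varphi$, and using conformal invariance, we get
\begin{equation}\label{weak}
\Big|\int_0^\tau\theta\,(B_n,d_{A_n}\varphi)\,d\sigma\Big|\lesssim\int_0^\tau\|E_n\|_{L^2}\big(\|\varphi\|_{L^2}+\|\partial_\sigma\varphi\|_{L^2}\big)\,d\sigma .
\end{equation}

Take $\varphi=g_n(0)^{-1}\phi\,g_n(0)$, where $\phi$ is smooth and compactly supported in the interior of $\DD$. In the fixed gauge $g_n(0)$, the forms $\nu_n^{-1}A_n(\sigma)$ converge to $u$ in $L^2$. In this gauge $\nu_n^{-1}B_n(\sigma)$ therefore converges to $b$ in distributions, and also weakly in $L^2$, since it is bounded there. Dividing \eqref{weak} by $\nu_n$ and passing to the limit, we find
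\begin{equation}\label{limit}
(b,d_{\nu u}\phi)=0 .
\end{equation}
Also $d^*u=0$. If $\nu=1$, then $u$ is static, and smooth in the interior by Lemma~\ref{lem:U}. If $\nu=0$, then $u$ is harmonic and $b=du$ is closed and coclosed.

\medskip

\emph{Step 3: Strong convergence.} Let $\zeta$ be a smooth cutoff supported in the interior of $\DD$, and take $\varphi=\zeta^2\,\Xi(A_n(\sigma))$ in \eqref{weak}. We have $\|\varphi\|_{L^2}\lesssim\nu_n$, and $\|\partial_\sigma\varphi\|_{L^2}\lesssim\|E_n\|_{L^2}$ by \eqref{Xi}. The right-hand side of \eqref{weak} is thus $o(\nu_n^2)$. By gauge invariance and \eqref{hyp}, there are times $\sigma_n$ at which
\begin{equation}\label{virial}
\big(b_n,d_{\nu_nu_n}(\zeta^2u_n)\big)+\nu_n^{-2}\|E_n\|_{L^2}^2\le o(1).
\end{equation}

At these times write $u_n=u+\omega_n$, so that $\omega_n\rightharpoonup0$ in $H^1$ and $d^*\omega_n=0$. By \eqref{limit}, $(b_n,d_{\nu_nu_n}(\zeta^2u))\to0$. Put $P_n=\zeta\,d\omega_n$ and $Q_n=\nu_n\zeta[\omega_n\wedge\omega_n]$. Both tend to zero weakly in $L^2$. Since $u$ is smooth on the support of $\zeta$,
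\[
\zeta b_n=\zeta b+P_n+\tfrac12Q_n+o_{L^2}(1),\qquad
d_{\nu_nu_n}(\zeta^2\omega_n)=\zeta(P_n+Q_n)+o_{L^2}(1).
\]
Hence the first term in \eqref{virial} equals $(P_n+\frac12Q_n,P_n+Q_n)+o(1)$.

As $d^*\omega_n=0$, we have $\|\zeta\omega_n\|_{L^4}\lesssim\|\nabla(\zeta\omega_n)\|_{L^2}=\|P_n\|_{L^2}+o(1)$. It follows that
\[
\|Q_n\|_{L^2}\le C\eps_0^{1/2}\|P_n\|_{L^2}+o(1),
\]
with $C$ independent of $\DD$ and $\zeta$. For $\eps_0$ small, \eqref{virial} now forces $P_n$, $Q_n$ and $\nu_n^{-1}E_n(\sigma_n)$ to tend to zero in $L^2$. So
\[
\nu_n^{-2}\int\zeta^2e_n(\sigma_n)\to\|\zeta b\|_{L^2}^2 .
\]
By the rescaled form of \eqref{locid} and by \eqref{hyp}, the integral $\int\zeta^2e_n$ varies by $o(\nu_n^2)$ on $[0,\tau]$. The same limit therefore holds at $\sigma=0$. Since $b_n(0)\rightharpoonup b$, we conclude that $\zeta b_n(0)\to\zeta b$ and $\nu_n^{-1}\zeta E_n(0)\to0$ strongly in $L^2$.

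\medskip

\emph{Step 4: Patching.} Cover $V$ by the interiors of countably many such balls and take a diagonal subsequence. The functions $|B_n^\pm|$ are gauge invariant, so the local limits $|b^\pm|$ agree on overlaps and define $b_\pm$. If $\nu=0$, Lemma~\ref{lem:Kato} completes the proof.

If $\nu=1$, we argue as in \cite{Se}. On the overlap of two balls, the transition maps between the Coulomb gauges satisfy $dq_n=q_nu_n-u_n'q_n$, and so are bounded in $W^{1,4}$. Along a subsequence they converge almost everywhere. The limits satisfy the cocycle condition and the equation $dq=qu-u'q$, hence are smooth. They define a $G$-bundle over $V$ on which the local forms $u$ give a smooth static connection. \qed

\end{document}
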